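\documentclass[12pt]{amsart}
\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Pish}{\Pi^\sharp}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Hamiltonian cotangent Lie algebroids of Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

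\begin{abstract}
Blohmann, Ronchi, and Weinstein gave sufficient conditions for the cotangent Lie algebroid of a Poisson manifold to be weakly hamiltonian or hamiltonian. We give conditions that are necessary and sufficient. On a connected manifold, the weak property fails only if the manifold is closed, its Euler characteristic is negative, and the Poisson structure is non-degenerate on a dense set. The full property is governed by an h-principle for Liouville vector fields without zeros when all symplectic leaves have dimension at least four. Leaves of dimension two impose a dynamical condition, and with it we obtain a criterion for all compact Poisson manifolds. In particular, a nowhere vanishing Poisson structure on a closed 3-manifold has a hamiltonian cotangent Lie algebroid if and only if it is exact and its leaves form the weak stable foliation of an Anosov flow.
\end{abstract}
\maketitle

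\tableofcontents

\section{Introduction}

Hamiltonian Lie algebroids were defined over presymplectic manifolds by Blohmann and Weinstein \cite{BW}, and over Poisson manifolds by Blohmann, Ronchi, and Weinstein \cite{BRW}. Every Poisson manifold carries a Lie algebroid of its own, the cotangent bundle. The first existence question of the theory is when this Lie algebroid is hamiltonian, and that is the subject of the present paper.

We begin with the definition. Let $A$ be a Lie algebroid with anchor $\rho$ and differential $d_A$ over a Poisson manifold $(M,\Pi)$, and write $\Pish\alpha=\iota_\alpha\Pi$. A linear connection $D$ on $A$ determines an $A$-connection $\check D_av=[\rho a,v]+\rho(D_va)$ on $TM$. For a section $\mu$ of $A^*$, consider the following conditions, in which $a$ and $b$ range over the sections of $A$:
\begin{itemize}
\item[(H1)] $\check D\Pi=0$;
\item[(H2)] $\rho a=\Pish\scal{D\mu}{a}$;
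\item[(H3)] $(d_A\mu)(a,b)=\Pi\bigl(\scal{D\mu}{a},\scal{D\mu}{b}\bigr)$.
\end{itemize}

\begin{Definition}[\cite{BRW}]
We say that $A$ is \textbf{weakly hamiltonian} if (H1) and (H2) hold for some $D$ and $\mu$, and \textbf{hamiltonian} if all three conditions hold for some $D$ and $\mu$. The section $\mu$ is then called a \textbf{momentum section}, which in the second case is \textbf{bracket-compatible}.
\end{Definition}

For $A=T^*M$, with anchor $-\Pish$, a momentum section is a vector field. It is bracket-compatible exactly when it is a \textbf{Liouville vector field}, $\Lie_\mu\Pi=\Pi$ \cite[Prop.~3.9]{BRW}. A Poisson structure that admits a Liouville vector field is called \textbf{exact}.

The existence theorem of \cite{BRW} has the hypothesis
\begin{equation}\label{eq:BRW}
 \Pish\eta \text{ is nowhere zero for some 1-form } \eta \,.
\end{equation}
It states that $T^*M$ is then weakly hamiltonian \cite[Thm.~3.5]{BRW}, and hamiltonian if this same vector field happens to be Liouville \cite[Prop.~3.10]{BRW}. Necessary and sufficient conditions are given there only for symplectic manifolds \cite[Thms.~3.15, 3.17]{BRW}. In that case $T^*M$ is hamiltonian if and only if $\Pi$ is exact. The proof uses the theorem of Stratmann \cite{Stratmann} and of Karshon and Tang \cite{KT} that an exact symplectic form has a primitive without zeros. Their arguments send the zeros to infinity, which cannot be done on a compact Poisson manifold. The later work of Hirota and Ikeda \cite{HI} concerns reduction by a given momentum section rather than existence.

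\subsection{Summary of the paper}

In Section~\ref{sec:zeros}, we show that the connection matters only near the zeros of $\mu$. This settles the weak problem for all Poisson manifolds (Theorem~\ref{thm:weak}): \emph{for connected $M$, the Lie algebroid $T^*M$ fails to be weakly hamiltonian exactly when $M$ is closed, $\chi(M)<0$, and $\Pi$ is non-degenerate on a dense set.} We also note that the pointwise conclusions of the zero locus theorem \cite[Thm.~2.12]{BRW} need no cleanness assumption, which answers the question in \cite[Rem.~2.11]{BRW} (Proposition~\ref{prop:zero}).

In Section~\ref{sec:four}, we prove an h-principle (Theorem~\ref{thm:h}). \emph{Suppose that all leaves have dimension at least four and that $\mu$ is Liouville. If $\mu+\Pish\eta$ is nowhere zero for some 1-form $\eta$, then $\mu+\Pish df$ is nowhere zero for some function $f$.} Neither regularity nor non-compactness is assumed. For such manifolds, it follows that under hypothesis~\eqref{eq:BRW} exactness alone is necessary and sufficient for $T^*M$ to be hamiltonian (Corollary~\ref{cor:four}). The construction is modelled on the twist of Nash \cite{Nash}; see also \cite{Gromov}. That non-closedness of a 1-form should help to remove its zeros is suggested by the displacement theorems for non-lagrangian submanifolds of Laudenbach and Sikorav \cite{LS}, Polterovich \cite{Polterovich}, and G\"urel \cite{Gurel}.

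In Section~\ref{sec:two}, we allow leaves of all dimensions. Theorem~\ref{thm:main} characterizes the Poisson manifolds with hamiltonian cotangent Lie algebroid among those whose leaves of dimension at most two form a compact set. This includes all compact Poisson manifolds. The new condition is that the flow of $\mu+\Pish\eta$ contract area on the two-dimensional leaves to which $\mu$ is tangent. If $\Pi$ has no zeros, it forces those leaves to be planes or cylinders (Proposition~\ref{prop:cyl}). With a theorem of Asaoka \cite{Asaoka}, it gives the classification in dimension three stated in the abstract (Theorem~\ref{thm:corank}).

In Section~\ref{sec:examples}, we show by examples that the h-principle is false in rank two, and that exactness does not suffice in rank four.

Two matters are not fully resolved. When the leaves of dimension at most two form a non-compact set, we only reduce the problem to those leaves (Lemma~\ref{lem:cutoff}). At a zero of $\mu$, our criterion contains a local linear condition, which we make explicit only under a non-degeneracy assumption (Proposition~\ref{prop:linear}).

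All manifolds are smooth, second countable, and without boundary. We write $\calC=\Pish(T^*M)$ for the characteristic distribution. The open set where $\Pi$ has rank at least four is denoted by $M_{\ge4}$, and its complement by $M_{\le2}$.

\section{The zeros of a momentum section}\label{sec:zeros}

\subsection{The zero locus without cleanness}

At a zero $m$ of a section $\mu$ of $A^*$, the map $(D\mu)_m:T_mM\to A_m^*$ does not depend on $D$. Its kernel $V_m$ is the Zariski tangent space of the zero locus. At a clean point it is the ordinary tangent space.

\begin{Proposition}\label{prop:zero}
At every zero $m$ of the momentum section of a hamiltonian Lie algebroid,
\[
 \Pish(V_m^\circ)=\rho(A_m)\subset V_m \,.
\]
In particular, every orbit in the zero locus is isotropic, in the sense that $\rho(A_m)\subset\Pish\bigl(\rho(A_m)^\circ\bigr)$.
\end{Proposition}
\begin{proof}
The annihilator $V_m^\circ$ consists of the covectors $\scal{D\mu}{a}_m$, so the equality is (H2). By \cite[Prop.~2.9]{BRW}, condition (H3) can be written as
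\[
 \Pi\bigl(\scal{D\mu}{a},\scal{D\mu}{b}\bigr)=-\bigl\langle\mu,\,D_{\rho a}b-D_{\rho b}a-[a,b]\bigr\rangle \,.
\]
The right side vanishes at $m$, so that every $\scal{D\mu}{b}_m$ annihilates every $\rho a$. This is the inclusion. Taking annihilators and applying $\Pish$ gives the last statement.
\end{proof}

For $A=T^*M$ we have $\rho(A_m)^\circ=\ker\Pish_m$. We recover the fact that a bracket-compatible momentum section of $T^*M$ can vanish only where $\Pi$ does \cite[Rem.~3.13]{BRW}.

\subsection{Admissible vector fields}

We identify a connection on $T^*M$ with the dual connection $D$ on $TM$, and denote the torsion of the latter by $T$. Conditions (H1) and (H2) become
\begin{equation}\label{eq:adm}
 T(v,w)=0\,,\qquad D_v\mu=-v \qquad\text{for all } v,w\in\calC_m \text{ and all } m \,.
\end{equation}
The first equation is \cite[Cor.~3.2]{BRW}. The second is obtained by pairing (H2) with a 1-form.

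\begin{Definition}
A vector field $\mu$ is \textbf{admissible at $m$} if some connection on a neighborhood of $m$ satisfies~\eqref{eq:adm} on that neighborhood.
\end{Definition}

This asks for the solvability of a system of linear algebraic equations for the Christoffel symbols. Let $E=\sum x^i\del_i$ be the Euler vector field of $\bbR^n$.

\begin{Lemma}\label{lem:adm}
Let $\mu$ be a vector field on a Poisson manifold.
\begin{itemize}
\item[(i)] If $\mu=-E$ in some coordinates near $m$, then $\mu$ is admissible at $m$. This applies whenever $\mu_m\ne0$.
\item[(ii)] $\mu$ satisfies (H1) and (H2) for some connection if and only if it is admissible at each of its zeros.
\item[(iii)] If $\mu$ is Liouville and admissible at a zero $m$, then $\Pi_m=0$.
\end{itemize}
\end{Lemma}
\begin{proof}
For (i), use the flat connection of the coordinates. If $\mu_m\neq0$, the straightening theorem identifies $\mu$ near $m$ with $-E$ near a point other than the origin. Equations~\eqref{eq:adm} are affine in $D$, so that local solutions can be glued by a partition of unity. This proves (ii). For (iii), apply Proposition~\ref{prop:zero} to a neighborhood of $m$.
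\end{proof}

At many zeros of $\Pi$, admissibility amounts to linearizability. The relation between linearization and Liouville vector fields used below is well known; see \cite{Meinrenken}.

\begin{Proposition}\label{prop:linear}
Let $\mu$ be a Liouville vector field that vanishes at $m$. Assume that $\Pi$ is non-degenerate on a dense set, or that $\Pi_m=0$ and the isotropy Lie algebra at $m$ has trivial center. The following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ is admissible at $m$.
\item[(ii)] The linearization of $\mu$ at $m$ is $-\id$.
\item[(iii)] In some coordinates centered at $m$, we have $\mu=-E$ and $\Pi$ is linear.
\end{itemize}
\end{Proposition}
\begin{proof}
Under either assumption, $T_mM$ is spanned by limits of vectors in $\calC$. In the second case, use the limits of $t^{-1}\Pish_{t\xi}\alpha$ as $t\to0$ in a chart centered at $m$. They span the annihilator of the center. Hence (i) implies (ii) by continuity of $D\mu$. If (ii) holds, Sternberg's theorem \cite{Sternberg} gives coordinates with $\mu=-E$, since there are no resonances. Then $\Lie_\mu\Pi=\Pi$ says that the coefficients of $\Pi$ are homogeneous of degree one, hence linear. Finally, (iii) implies (i) by Lemma~\ref{lem:adm}.
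\end{proof}

\subsection{Weakly hamiltonian cotangent Lie algebroids}

The index count in the next proof extends the one made for symplectic manifolds in \cite[Thm.~6.9]{BW}.

\begin{Theorem}\label{thm:weak}
Let $(M,\Pi)$ be a connected Poisson manifold. The following are equivalent:
\begin{itemize}
\item[(i)] $T^*M$ is not weakly hamiltonian.
\item[(ii)] $M$ is closed, $\chi(M)<0$, and $\Pi$ is non-degenerate on a dense set.
\end{itemize}
\end{Theorem}
\begin{proof}
Let $n=\dim M$. Assume (ii), so that $n$ is even. If $\mu$ satisfies~\eqref{eq:adm}, then $D\mu=-\id$ everywhere by density. All zeros of $\mu$ are then non-degenerate of index $(-1)^n=1$, which contradicts $\chi(M)<0$.

Now assume that (ii) fails. By Lemma~\ref{lem:adm}, it suffices to find a vector field that is admissible at its zeros. If $M$ is non-compact or $\chi(M)=0$, there is one without zeros. Otherwise $M$ is closed and $n$ is even. By Hopf's theorem, finitely many germs of isolated zeros at distinct points, with total index $\chi(M)$, extend to a vector field with no other zeros. If $\chi(M)>0$, we take $\chi(M)$ copies of $-E$.

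If $\chi(M)<0$, there is a non-empty open set on which $\Pi$ has constant rank $2r<n$. Around each of its points there are centered coordinates in which $\calC$ is spanned by $\del_1,\dots,\del_{2r}$. The germ
\[
 -x^1\del_1-\dots-x^{n-1}\del_{n-1}+x^n\del_n
\]
satisfies~\eqref{eq:adm} for the flat connection and has index $-1$. We take $|\chi(M)|$ copies of it.
\end{proof}

\section{Leaves of dimension at least four}\label{sec:four}

If $\mu$ is Liouville, then so is $\mu+\Pish df$ for every function $f$. We will remove zeros by a suitable choice of $f$. The idea is to let the points of a symplectic plane run around small circles at high frequency. The enclosed area contributes a prescribed term to the 1-form that corresponds to $\mu$.

\subsection{The twist}

Let $x$ be a function on $M$. A \textbf{twisting chart for $x$} is an open set $U\cong B\times N$ with the following properties. The factor $B\subset\bbR^2$ is an open disc with coordinates $z=(q,p)$, the factor $N$ is a Poisson manifold,
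\[
 \Pi=\del_q\wedge\del_p+\Pi_N \,,
\]
and $x$ depends only on the point $y$ of $N$. The following lemma is the only place where the bound on the rank is needed.

\begin{Lemma}\label{lem:chart}
If $m\in M_{\ge4}$ and $(\Pish dx)_m\ne0$, then $m$ lies in arbitrarily small twisting charts for $x$.
\end{Lemma}
\begin{proof}
The inductive step of the splitting theorem \cite{Weinstein} gives a function $x'$ with $\{x,x'\}=1$ and a local Poisson product decomposition whose first factor has the coordinates $(x,x')$. The second factor has rank at least two at $m$. We can therefore split off from it a disc $B$, and let $N$ be the product of the remaining factors.
\end{proof}

On a twisting chart, every vector field can be written uniquely as $\nu=\Pish\beta+\xi$, where $\beta$ is a combination of $dq$ and $dp$ and $\xi$ is tangent to the factor $N$. Let $\Phi$ be a compactly supported diffeomorphism of $U$ that preserves the projection to $N$. We define
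\[
 \Phi^\star\nu:=\Pish(\Phi^*\beta)+\xi\circ\Phi \,,
\]
where $\xi\circ\Phi$ is the vector field tangent to $N$ with value $\xi(\Phi(z,y))\in T_yN$ at $(z,y)$. This is not the usual pullback of vector fields. Outside the support of $\Phi$ we have $\Phi^\star\nu=\nu$, so that $\Phi^\star$ extends to a linear operator on the vector fields on $M$. It has two properties:
\begin{gather}
 \Phi^\star(\Pish\eta)=\Pish(\Phi^*\eta)\quad\text{for every 1-form }\eta\,, \label{eq:star1}\\
 (\Phi^\star\nu)_m=0\quad\text{if and only if}\quad\nu_{\Phi(m)}=0\,. \label{eq:star2}
\end{gather}
For~\eqref{eq:star1}, write $\eta=\beta+\eta_N$, where $\eta_N$ annihilates the tangent spaces of the discs. Then $\Phi^*\eta_N=\eta_N\circ\Phi$, and $\Pi_N$ does not depend on $z$. For~\eqref{eq:star2}, note that $\Phi$ restricts to a diffeomorphism of each disc. The $B$-component of $\Phi^\star\nu$ therefore vanishes at $m$ exactly when $\beta$ vanishes at $\Phi(m)$. In that case $(\Phi^\star\nu)_m=\xi(\Phi(m))$.

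\begin{Lemma}\label{lem:twist}
Let $\mu$ be a Liouville vector field, $U$ a twisting chart for $x$, and $\psi$ a function with compact support $K\subset U$. For small $\eps>0$ there are a diffeomorphism $\Phi_\eps$ as above and a function $f_\eps$, both supported in $K$, such that
\[
 \Phi_\eps\to\id\,,\qquad
 \Phi_\eps^\star\bigl(\mu+\Pish df_\eps\bigr)\to\mu+\Pish(\psi^2dx)
\]
uniformly as $\eps\to0$.
\end{Lemma}
\begin{proof}
The $B$-component $\mu^q\del_q+\mu^p\del_p$ of $\mu$ is $\Pish\lambda$ for $\lambda=\mu^pdq-\mu^qdp$. Evaluating $\Lie_\mu\Pi=\Pi$ on $(dq,dp)$ gives $-\del_q\mu^q-\del_p\mu^p=1$. This means that $d\lambda=dq\wedge dp$ on each disc $B\times\{y\}$.

Let $\sigma(z,z')=qp'-pq'$ and $\lambda_0=\frac12\sigma(z,dz)$. By the Poincar\'e lemma with parameters, there is a function $h$ on $U$ such that
\[
 \mu=\Pish(\lambda_0+dh)+\xi
\]
with $\xi$ tangent to $N$. We put
\[
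 c=\eps\psi\cdot\Bigl(\cos\frac{2x}{\eps^2},\ \sin\frac{2x}{\eps^2}\Bigr)\,,\qquad
 \Phi(z,y)=\bigl(z+c(z,y),\,y\bigr)\,.
\]
Since $x$ does not depend on $z$, the $z$-derivative of $c$ is $O(\eps)$. For small $\eps$ and each $y$, the map $z\mapsto z+c$, extended by the identity, is thus a diffeomorphism of $\bbR^2$. It follows that $\Phi$ is a diffeomorphism of $U$. It is the identity outside $K$, so that $\Phi(K)=K$.

From $\frac12\sigma(c,dc)=\psi^2dx$ and $\sigma(z,dc)=d\sigma(z,c)+\sigma(c,dz)$ we obtain
\[
 \Phi^*\lambda_0=\tfrac12\sigma(z+c,dz+dc)
 =\lambda_0+\tfrac12d\sigma(z,c)+\sigma(c,dz)+\psi^2dx \,.
\]
Define $f$ by $f\circ\Phi=h-h\circ\Phi-\frac12\sigma(z,c)$. It is supported in $K$. By~\eqref{eq:star1},
\[
\begin{split}
 \Phi^\star(\mu+\Pish df)
 &=\Pish\bigl(\Phi^*\lambda_0+d(h\circ\Phi)+d(f\circ\Phi)\bigr)+\xi\circ\Phi\\
 &=\mu+\Pish(\psi^2dx)+\Pish\sigma(c,dz)+(\xi\circ\Phi-\xi)\,.
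\end{split}
\]
The last two terms involve no derivative of $c$. They are supported in $K$ and are $O(\eps)$.
\end{proof}

\subsection{The h-principle}

\begin{Theorem}\label{thm:h}
Let $\mu$ be a Liouville vector field on a Poisson manifold, $W\subset M_{\ge4}$ an open set, and $\eta$ a 1-form on $M$ with support in $W$. If $\mu+\Pish\eta$ has no zeros in $W$, then there is a function $f$ with support in $W$ such that $\mu+\Pish df$ has no zeros in $W$.
\end{Theorem}
\begin{proof}
We first decompose $\eta$. For $m\in W$, the covectors outside $\ker\Pish_m$ span $T^*_mM$. Hence there are coordinates near $m$ whose hamiltonian vector fields are all nowhere zero. Cover $\supp\eta$ by a locally finite family of such charts, relatively compact in $W$. Choose functions $\chi_i$ with compact support in these charts and with $\sum\chi_i^2=1$ on $\supp\eta$. We expand each $\chi_i^2\eta$ in coordinates and use the identity
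\[
 u\,dx=\Bigl(\frac{u+1}{2}\Bigr)^2dx+\Bigl(\frac{u-1}{2}\Bigr)^2d(-x)\,.
\]
The result is a decomposition $\eta=\sum_{k\ge1}\psi_k^2\,dx_k$ with $\psi_k,x_k\in C^\infty(M)$. There is a family of open sets $U_k\subset W$, locally finite in $M$, such that
\begin{equation}\label{eq:terms}
 \supp\psi_k \text{ is a compact subset of } U_k \text{ on which } \Pish dx_k\neq0 \,.
\end{equation}

Next, we absorb the first term. By Lemma~\ref{lem:chart}, $\supp\psi_1$ is covered by finitely many twisting charts $O_1,\dots,O_r\subset U_1$ for $x_1$. Write $\psi_1^2=\sum_j\psi_{1j}^2$, where $\psi_{1j}$ has compact support in $O_j$, and write $\eta=\psi_{11}^2dx_1+\eta'$. We apply Lemma~\ref{lem:twist} to $\psi_{11}$, with $K=\supp\psi_{11}$, and put
\[
 \tilde\mu=\mu+\Pish df_\eps\,,\qquad \tilde\eta=(\Phi_\eps^{-1})^*\eta' \,.
\]
By~\eqref{eq:star1},
\[
 \Phi_\eps^\star(\tilde\mu+\Pish\tilde\eta)=\Phi_\eps^\star\tilde\mu+\Pish\eta' \,.
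\]
This vector field equals $\mu+\Pish\eta$ outside $K$ and converges to it uniformly on $K$. By~\eqref{eq:star2}, the vector field $\tilde\mu+\Pish\tilde\eta$ has no zeros in $W$ when $\eps$ is small.

The form $\tilde\eta$ is the sum of the remaining terms, with all of their functions composed with $\Phi_\eps^{-1}$. This decomposition has the same properties as before, for three reasons.
\begin{itemize}
\item The supports are replaced by their images under $\Phi_\eps$, and only finitely many of them meet $K$. For small $\eps$, they stay in their respective sets $O_j$ and $U_k$.
\item The condition $\Pish dx_k\ne0$ on $\supp\psi_k$ persists, by~\eqref{eq:star1} and~\eqref{eq:star2}.
\item We have $x_1\circ\Phi_\eps^{-1}=x_1$, so that $O_2,\dots,O_r$ are still twisting charts for the function that occurs in the corresponding terms.
\end{itemize}
Since $\tilde\mu$ is Liouville, we can repeat the step. After $r$ steps the first term is gone, and $\mu$ has changed by $\Pish df_1$ for a function $f_1$ supported in $U_1$.

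We treat the other terms in turn, choosing the twisting charts for a term only when we reach it. After stage $k$ we have functions $f_1,\dots,f_k$ with $\supp f_j\subset U_j$, and a form $\eta_k$ whose terms are indexed by $j>k$ and satisfy~\eqref{eq:terms}. The vector field
\[
 \mu+\Pish d(f_1+\dots+f_k)+\Pish\eta_k
\]
has no zeros in $W$. The sum $f=\sum f_k$ is locally finite and supported in $W$. Given $m\in W$, choose $k$ such that $m\notin U_j$ for all $j>k$. Then $\mu+\Pish df$ agrees at $m$ with the displayed vector field, so that it does not vanish there.
\end{proof}

\begin{Corollary}\label{cor:four}
Let all symplectic leaves of $(M,\Pi)$ have dimension at least four. The following are equivalent:
\begin{itemize}
\item[(i)] $T^*M$ is hamiltonian.
\item[(ii)] There is a Liouville vector field without zeros.
\item[(iii)] There are a Liouville vector field $\mu$ and a 1-form $\eta$ such that $\mu+\Pish\eta$ has no zeros.
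\end{itemize}
If~\eqref{eq:BRW} holds, they are also equivalent to the exactness of $\Pi$.
\end{Corollary}
\begin{proof}
Statements (i) and (ii) are equivalent by Lemma~\ref{lem:adm}. Statements (ii) and (iii) are equivalent by Theorem~\ref{thm:h} with $W=M$. If $\Pish\eta$ is nowhere zero and $\mu$ is any Liouville vector field, choose a Riemannian metric and a function $g>|\mu|/|\Pish\eta|$. Then $\mu+\Pish(g\eta)$ has no zeros.
\end{proof}

\begin{Remark}
A connected exact symplectic manifold of positive dimension is non-compact, and so satisfies~\eqref{eq:BRW}. In dimensions at least four, the corollary therefore contains the theorem of \cite{Stratmann,KT} on primitives without zeros. Theorem~\ref{thm:h} adds a relative version, in which the primitive is changed only inside $W$.
\end{Remark}

\section{Leaves of dimension two}\label{sec:two}

\subsection{Reduction to the tangent leaves}

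For a Liouville vector field $\mu$, we consider the closed set
\[
 Y(\mu):=\{m\in M_{\le2}\mid(\mu\wedge\Pi)_m=0\}\,.
\]
It consists of the zeros of $\Pi$ and of the points of rank two at which $\mu$ is tangent to the leaf. It does not change when a section of $\calC$ is added to $\mu$.

\begin{Lemma}\label{lem:Y}
The set $Y(\mu)$ is a union of symplectic leaves. For every 1-form $\eta$, the local flow of $\nu=\mu+\Pish\eta$ preserves $Y(\mu)$ and each two-dimensional leaf in it.
\end{Lemma}
\begin{proof}
For every function $g$,
\begin{equation}\label{eq:basic}
 [\mu,\Pish dg]=\Pish d(g+\mu\cdot g)\,.
\end{equation}
A hamiltonian flow therefore changes $\mu$ by a section of $\calC$. Since it preserves $\Pi$, it preserves $Y(\mu)$, which proves the first statement.

The local flow $\kappa_t$ of $\mu$ satisfies $\kappa_t^*\Pi=e^t\Pi$, so that it preserves $Y(\mu)$ and the rank of $\Pi$. For small $t$, the local flow of $\nu$ is $\kappa_t\circ\kappa'_t$, where $\kappa_t'$ is generated by the time-dependent vector field $e^t\Pish\kappa_t^*\eta$ and preserves every leaf. An integral curve of $\nu$ that starts in $Y(\mu)$ thus stays in $Y(\mu)$, and the rank is constant along it. If that rank is two, then $\nu$ is tangent to the leaf at every point of the curve. The curve then lies in a single leaf locally, hence globally.
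\end{proof}

We call a pair $(\mu,\eta)$, consisting of a Liouville vector field and a 1-form, a \textbf{formal momentum section} if every zero of $\nu=\mu+\Pish\eta$ lies outside $\supp\eta$ and $\mu$ is admissible at it. By Lemma~\ref{lem:adm}, the zeros of $\nu$ are then zeros of $\Pi$. If $\Pi$ is nowhere zero, the condition just says that $\nu$ is nowhere zero. The next lemma holds on every Poisson manifold.

\begin{Lemma}\label{lem:cutoff}
Let $(\mu,\eta)$ be a formal momentum section. Assume that $\mu+s\Pish\eta$ has no zeros on the two-dimensional leaves in $Y(\mu)$, for every $s\in[0,1]$. Then $T^*M$ is hamiltonian, with a momentum section of the form $\mu+\Pish df$ that has the same zeros as $\nu$.
\end{Lemma}
\begin{proof}
The set
\[
 X=\{m\in\supp\eta\mid(\mu+s\Pish\eta)_m=0\text{ for some }s\in[0,1]\}
\]
is closed. A point of $X\cap M_{\le2}$ would lie in $Y(\mu)$. It cannot have rank two, by assumption. Nor can it have rank zero, since it would then be a zero of $\nu$ in $\supp\eta$. Hence $X\subset M_{\ge4}$.

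Choose $\chi:M\to[0,1]$ equal to $1$ on $X$ and supported in $M_{\ge4}$. The vector field $\mu+\Pish(\chi\eta)$ equals $\nu$ on $X$ and outside $\supp\eta$, and it has no zeros in $\supp\eta\setminus X$. It therefore has the same zeros as $\nu$, none of which lies in $M_{\ge4}$.

We apply Theorem~\ref{thm:h} to $\chi\eta$ and $W=M_{\ge4}$. The resulting Liouville vector field $\mu+\Pish df$ has no zeros in $M_{\ge4}$ and agrees with $\mu$ near $M_{\le2}$. Its zeros are those of $\nu$, and it is admissible at each of them. Lemma~\ref{lem:adm} finishes the proof.
\end{proof}

\subsection{The criterion}

Assume that $Y(\mu)$ is compact. By Lemma~\ref{lem:Y}, the flow $\phi_t$ of $\nu=\mu+\Pish\eta$ is defined on $Y(\mu)$ for all times. On a two-dimensional leaf $S\subset Y(\mu)$, let $\omega$ be the symplectic form, normalized by $\iota_{\Pish\beta}\omega=\beta|_S$. We define positive functions $J_t$ by $\phi_t^*\omega=J_t\,\omega$.

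\begin{Definition}
The pair $(\mu,\eta)$ is \textbf{contracting} if $J_t\to0$ as $t\to\infty$, uniformly on the union of the two-dimensional leaves in $Y(\mu)$.
\end{Definition}

The condition is empty if there are no such leaves.

\begin{Theorem}\label{thm:main}
Let $(M,\Pi)$ be a Poisson manifold such that $M_{\le2}$ is compact. The following are equivalent:
\begin{itemize}
\item[(i)] $T^*M$ is hamiltonian.
\item[(ii)] There is a contracting formal momentum section $(\mu,\eta)$.
\end{itemize}
Given $(\mu,\eta)$ as in (ii), the momentum section can be chosen of the form $\mu+\Pish df$ and with the same zeros as $\mu+\Pish\eta$.
\end{Theorem}
\begin{proof}
A Liouville vector field satisfies $\Lie_\mu\omega=-\omega$ on each two-dimensional leaf in $Y=Y(\mu)$. If $\mu$ is a bracket-compatible momentum section, then $(\mu,0)$ is a formal momentum section with $J_t=e^{-t}$. So (i) implies (ii).

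Assume (ii), and let $Z\subset Y$ be the set of zeros of $\nu$. We extend $\phi_t$ from $Y$ to $M$ as the flow of a compactly supported vector field that equals $\nu$ near $Y$. For a time $\tau\geq 1$ to be chosen below, put
\[
 g=-\int_0^\tau\scal{\eta}{\nu}\circ\phi_t\,dt\,,\qquad
 \mu_1=\mu+\Pish dg\,,\qquad \eta_1=\eta-dg \,.
\]
The points of $Z$ are fixed by the flow and $\eta$ vanishes near them, so that $g$ vanishes near $Z$. Hence $(\mu_1,\eta_1)$ is a formal momentum section with the same $\nu$ and the same $Y$. We will show that it satisfies the assumption of Lemma~\ref{lem:cutoff} when $\tau$ is large.

Let $S\subset Y$ be a two-dimensional leaf and let $\lambda=\iota_\mu\omega$ on $S$. Then $d\lambda=-\omega$ and $\scal{\lambda}{\nu}=-\scal{\eta}{\nu}$, so that
\[
 \Lie_\nu\lambda=-\iota_\nu\omega-d\scal{\eta}{\nu}\,.
\]
Pulling back by $\phi_t$ and integrating, we obtain
\[
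 \lambda+dg=\phi_\tau^*\lambda+I_\tau\,\iota_\nu\omega\,,\qquad\text{where}\quad I_\tau=\int_0^\tau J_t\,dt\,.
\]
In terms of vector fields on $S$, this is the equation
\begin{equation}\label{eq:average}
 \mu_1=J_\tau\,\phi_\tau^*\mu+I_\tau\,\nu\,,
\end{equation}
where $\phi_\tau^*$ is the usual pullback.

We need two estimates that are uniform in $S$. First, $\Lie_\nu\omega=-\omega+d\eta|_S$. The ratio of $d\eta|_S$ to $\omega$ is, up to sign, the restriction of the smooth function $\scal{d\eta}{\Pi}$, which is bounded on $Y$. It follows that $J_t\ge e^{-Ct}$ for all $t\ge0$ and some constant $C>0$, so that $I_\tau\ge e^{-C}$.

Second, choose a 1-form $\alpha$ on $M\setminus Z$ with $\scal{\alpha}{\nu}=1$. The function $\scal{\alpha}{\mu}$ equals $1$ outside $\supp\eta$, and $Y\cap\supp\eta$ is a compact subset of $M\setminus Z$. Hence $|\scal{\alpha}{\mu}|\le C'$ on $Y\setminus Z$ for some constant $C'$.

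The leaf $S$ does not meet $Z$. Pairing~\eqref{eq:average} with $\phi_\tau^*\alpha$ gives
\[
 \scal{\phi_\tau^*\alpha}{\mu_1}\ge e^{-C}-C'J_\tau\,,\qquad \scal{\phi_\tau^*\alpha}{\nu}=1\,.
\]
Since $(\mu,\eta)$ is contracting, we can choose $\tau$ such that both pairings are positive on all the leaves $S$ at once. Then $\mu_1+s\Pish\eta_1=(1-s)\mu_1+s\nu$ has no zeros on these leaves for $s\in[0,1]$, and Lemma~\ref{lem:cutoff} applies.
\end{proof}

\subsection{The topology of the leaves}

Contraction is a strong restriction. The next proof is the usual construction of a strong stable direction; compare the relation between Anosov flows and actions of the affine group in \cite{Ghys}.

\begin{Proposition}\label{prop:cyl}
Let $\Pi$ be nowhere zero, and let $\mu$ be a Liouville vector field without zeros such that $Y=Y(\mu)$ is compact. Then every leaf in $Y$ is a plane or a cylinder.
\end{Proposition}
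\begin{proof}
Choose a 1-form $\alpha$ with $\scal{\alpha}{\mu}=1$ and put $w_0=\Pish\alpha$. On $Y$ we have $\Pi=\mu\wedge w_0$. The Liouville equation then gives $[\mu,w_0]=w_0+k\mu$ on $Y$, where $k=\scal{\alpha}{[\mu,w_0]}$. For the flow $\phi_t$ of $\mu$ on $Y$, it follows that
\[
 \phi_t^*w_0=e^t(w_0+g_t\mu)\,,\qquad g_t=\int_0^te^{-s}\,k\circ\phi_s\,ds\,.
\]
For every $F\in C^\infty(M)$ we therefore have, on $Y$,
\begin{align*}
 \mu\cdot(F\circ\phi_t)&=(\mu\cdot F)\circ\phi_t\,,\\
 w_0\cdot(F\circ\phi_t)&=e^{-t}\,(w_0\cdot F)\circ\phi_t-g_t\,(\mu\cdot F)\circ\phi_t\,.
\end{align*}
We claim that, for every $F$, each iterated derivative of $F\circ\phi_t$ along $\mu$ and $w_0$ is bounded on $Y$, uniformly in $t\ge0$. This is clear in order zero. If it holds up to order $r$, then it also holds for $g_t$ up to order $r$, and the two formulas give it in order $r+1$.

It follows that $g=\lim_{t\to\infty}g_t$ is bounded on $Y$ and smooth on each leaf. It satisfies $\mu\cdot g=g-k$, so that $w=w_0+g\mu$ satisfies $[\mu,w]=w$.

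Since $Y$ is compact and $\Pi$ has constant rank on it, each leaf $S\subset Y$ is complete for the metric induced by a Riemannian metric on $M$. The vector fields $\mu$ and $w$ are bounded, hence complete on $S$, and they form a frame of $S$. By Palais' theorem \cite{Palais}, they generate a transitive and locally free action of the simply connected group $G$ of orientation preserving affine maps of $\bbR$. Thus $\pi_1(S)$ is isomorphic to a discrete subgroup $\Lambda$ of $G$.

If $\Lambda$ contains a non-trivial translation, then its translations form an infinite cyclic normal subgroup, which forces all elements of $\Lambda$ to have dilation factor one. Otherwise $\Lambda$ is abelian and lies in a one-parameter group of dilations. In both cases $\Lambda$ is trivial or infinite cyclic. Since $S$ is orientable, it is a plane or a cylinder.
\end{proof}

\subsection{Poisson structures of corank one}

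In corank one, the criterion can be stated without reference to a particular Liouville vector field.

\begin{Lemma}\label{lem:tangent}
On a closed connected Poisson manifold of dimension $2r+1\ge3$ and constant rank $2r$, every Liouville vector field $\mu$ is tangent to the leaves.
\end{Lemma}
\begin{proof}
By~\eqref{eq:basic}, the image $\bar\mu$ of $\mu$ in $TM/\calC$ is invariant under holonomy. Its zero set is thus a closed union of leaves. Suppose that $\bar\mu\ne0$ on a leaf $L$, and let $K$ be a minimal set in the closure of $L$. Then $K$ is a compact leaf, or all of $M$, or exceptional (transversally a Cantor set).

If $K$ were a compact leaf, the flow of $\mu$ would carry it to leaves of symplectic volume $e^{-rt}\operatorname{vol}(K)$. This is impossible, since every leaf contains a plaque of a fixed finite foliation atlas, whose volume is bounded below.

If $K=M$, then $\bar\mu$ has no zeros. The top degree multivector field $\mu\wedge\Pi^r$ is then dual to a volume form, which the flow of $\mu$ multiplies by $e^{-rt}$. This is impossible on a closed manifold.

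So $K$ is exceptional. By Sacksteder's theorem \cite{Sacksteder}, there are a transversal with coordinate $s$ and a holonomy map $\gamma$ of it with a fixed point $0\in K$ such that $0<\gamma'(0)<1$. Writing $\bar\mu=u(s)\del_s$, we have $u(\gamma(s))=\gamma'(s)u(s)$. Hence $u(0)=0$, and $\bar\mu$ vanishes on $K$ by minimality. Since $0$ is not isolated in the intersection of $K$ with the transversal, $u(s)=O(s^2)$.

Near $0$ we have $b\le\gamma'\le a<1$ for constants with $a^2<b$. Then
\[
 |u(s)|=\frac{|u(\gamma^n(s))|}{(\gamma^n)'(s)}=O\bigl((a^2/b)^n\bigr)
\]
as $n\to\infty$, so that $u$ vanishes near $0$. But $L$ meets the transversal arbitrarily close to $0$, a contradiction.
\end{proof}

We will use the following theorem of Asaoka \cite[Thm.~1.5]{Asaoka}. Let a smooth flow without fixed points on a closed 3-manifold be tangent to a smooth foliation $\mathcal F$ of codimension one. If it contracts the quotient of $T\mathcal F$ by the flow direction at a uniform exponential rate, then it is an Anosov flow. The foliation $\mathcal F$ is then its weak stable foliation.

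\begin{Theorem}\label{thm:corank}
Let $(M,\Pi)$ be a closed connected Poisson manifold of constant corank one.
\begin{itemize}
\item[(i)] If $\dim M\ge5$, then $T^*M$ is hamiltonian if and only if $\Pi$ is exact and $\calC$ has a section without zeros.
\item[(ii)] If $\dim M=3$, then $T^*M$ is hamiltonian if and only if $\Pi$ is exact and the symplectic foliation is the weak stable foliation of a smooth Anosov flow.
\end{itemize}
\end{Theorem}
\begin{proof}
Since $\Pi$ is regular, every smooth section of $\calC$ is of the form $\Pish\eta$. Statement (i) thus follows from Corollary~\ref{cor:four} and Lemma~\ref{lem:tangent}.

Let $\dim M=3$. A bracket-compatible momentum section $\mu$ has no zeros by Lemma~\ref{lem:adm} and is tangent to the leaves by Lemma~\ref{lem:tangent}. Its flow multiplies the norm $|\omega(\mu,\cdot\,)|$ on $\calC/\bbR\mu$ by $e^{-t}$, so that Asaoka's theorem applies.

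Conversely, let $\mu$ be any Liouville vector field, and let $\nu$ generate an Anosov flow whose weak stable foliation is the symplectic foliation. Both are tangent to the leaves, so that $\nu=\mu+\Pish\eta$ for some $\eta$. The flow of $\nu$ contracts the area of the weak stable leaves at a uniform exponential rate. Hence $(\mu,\eta)$ is a contracting formal momentum section, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Foliated circle bundles}

Let $\Sigma_g$ be the closed oriented surface of genus $g$. For $g\ge k\ge2$, collapsing $g-k$ handles gives a map $\Sigma_g\to\Sigma_k$ of degree one. A hyperbolic metric on $\Sigma_k$ identifies $\pi_1(\Sigma_k)$ with a Fuchsian group $\Gamma$ acting on $S^1$. We suspend the resulting action of $\pi_1(\Sigma_g)$ and obtain a flat circle bundle
\[
 \pi:P_{g,k}\longrightarrow\Sigma_g
\]
with Euler number $\pm(2k-2)$. The pullback of an area form makes its horizontal foliation the symplectic foliation of a Poisson structure of rank two.

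By the Gysin sequence, $\pi^*H^2(\Sigma_g;\bbZ)\cong\bbZ/(2k-2)$ is the torsion subgroup of $H^2(P_{g,k};\bbZ)$. The pullback of the area form is therefore of the form $-d\lambda$. Then $\Pish\lambda$ is Liouville, so that $\Pi$ is exact. The bundle $\calC\cong\pi^*T\Sigma_g$ has Euler class $2-2g\in\bbZ/(2k-2)$.

For $g=k$, the foliation is the weak stable foliation of the geodesic flow. The cotangent Lie algebroid is then hamiltonian by Theorem~\ref{thm:corank}.

\begin{Example}[The h-principle fails in rank two]
Let $P=P_{3,2}$. The Euler class of $\calC$ vanishes, so that $\calC$ is trivial. Thus $P$ is exact and satisfies~\eqref{eq:BRW}, and condition (iii) of Corollary~\ref{cor:four} holds.

The fundamental group of every leaf contains the kernel of $\pi_1(\Sigma_3)\to\pi_1(\Sigma_2)$. This kernel contains the free group of rank two carried by the collapsed handle, so that no leaf is a plane or a cylinder. By Lemma~\ref{lem:tangent} and Proposition~\ref{prop:cyl}, every Liouville vector field has a zero. Hence $T^*P$ is not hamiltonian.

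On the other hand, the product $P\times P$ is exact, has rank four, and satisfies~\eqref{eq:BRW}. By Corollary~\ref{cor:four}, its cotangent Lie algebroid is hamiltonian, although that of neither factor is.
\end{Example}

\begin{Example}[Exactness does not suffice in rank four]
Let $P=P_{5,4}$ and $M=P\times P$, which is exact of rank four. The normal component of a Liouville vector field on $M$ is invariant under holonomy. On a fiber $S^1\times S^1$, it is therefore a vector field invariant under $\Gamma\times\Gamma$. A $\Gamma$-invariant vector field on $S^1$ vanishes at the fixed points of the hyperbolic elements, which are dense, and so it is zero. Applying this to each of the two components, we see that every Liouville vector field on $M$ is a section of $\calC$.

The Euler class of $\calC$ is
\[
 (-8)\otimes(-8)=4\in\bbZ/6\cong\bbZ/6\otimes\bbZ/6\,.
\]
This group is a direct summand of $H^2(P;\bbZ)\otimes H^2(P;\bbZ)$, which injects into $H^4(M;\bbZ)$ by the K\"unneth theorem. The Euler class is thus non-zero, and every section of $\calC$ has a zero. We conclude that $T^*M$ is not hamiltonian.
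\end{Example}

\subsection{A local obstruction}

The cotangent Lie algebroid of a regular Poisson manifold is locally hamiltonian \cite[Prop.~3.12]{BRW}. At a zero of $\Pi$ this can fail even for an exact structure, so that admissibility cannot be dropped from Theorem~\ref{thm:main} in favor of exactness near the zeros.

\begin{Example}
The Poisson structure $\Pi=(q^2+p^2)^2\,\del_q\wedge\del_p$ on $\bbR^2$ has the Liouville vector field $\frac12E$. The flow of any Liouville vector field preserves the zero set of $\Pi$, so that the vector field vanishes at the origin. Since $\Pi$ is not linearizable there, Proposition~\ref{prop:linear} shows that the cotangent Lie algebroid is not hamiltonian on any neighborhood of the origin. By Theorem~\ref{thm:weak}, it is weakly hamiltonian.
\end{Example}

\end{document}
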